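\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ins}{\mathsf{I_0^c}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence criterion\\ for degenerate traveling waves on a star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider advection-diffusion equations on a star graph, coupled through the distribution of the flux at the node. The diffusivities may degenerate and the density may jump at the node. Corli, di Ruvo, Malaguti and Rosini found a necessary and sufficient condition for such a system to have a non-stationary traveling wave. We give a short, self-contained proof of their theorem. It rests on one calculus lemma, treats degenerate and non-degenerate waves together, and does not require the fluxes or the diffusivities to be differentiable.
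\end{abstract}

\section{Introduction}

Parabolic equations on networks arise, among other places, as viscous versions of the traffic model of Lighthill, Whitham and Richards \cite{LW,Richards}; see \cite{CG} and, for degenerate diffusivities, \cite{CdR}. The basic network is a crossroad with $m$ incoming and $n$ outgoing roads, along which the vehicle densities obey
\begin{equation}\label{e:model}
\rho_{h,t}+f_h(\rho_h)_x=\bigl(D_h(\rho_h)\rho_{h,x}\bigr)_x,\qquad h=1,\ldots,m+n.
\end{equation}

For one equation on the line, traveling waves are a classical subject, treated at length in \cite{GK}. On networks they were studied in \cite{Below} for semilinear diffusion and in \cite{MR} for a dispersive equation, in both cases for solutions that are continuous at the nodes. Corli, di Ruvo, Malaguti and Rosini \cite{CDMR} dealt with \eqref{e:model} without this requirement; see also the survey \cite{CM}. Their main result, \cite[Theorem 4.12]{CDMR}, says that a non-stationary traveling wave exists if and only if a condition $(\mathcal T)$ on the end states and the incoming profiles holds. (We use the numbering of the arXiv version.)

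The only proof we know of is the original one. It starts from an existence theorem for wavefronts \cite[Theorem 9.1]{GK} and determines, case by case, how a profile approaches its end states \cite[Theorem 3.2 and Appendix A]{CDMR}. This information is used to integrate the profile equation. The relations among the end states are then derived from maximum and minimum formulas, by discussing the signs of the speeds \cite[Lemmas 4.3, 4.4 and Proposition 4.6]{CDMR}. For degenerate waves, the singular points of the profiles in different roads are matched \cite[Lemmas 3.5 and 4.10]{CDMR}.

Our proof uses neither the existence theorem nor these case distinctions. The point is to integrate the profile equation \emph{first}, in the unknown $u=\int_0^{\phi}D$, which is bounded and of class $C^1$ even if the profile $\phi$ is singular. Such a function has almost critical points at which it approaches its supremum and its infimum. This remark yields the constant of integration, the speed, the monotonicity and the limits of $\phi$ all at once. The condition at the crossroad then leaves one candidate for each outgoing profile, and the last item of $(\mathcal T)$ is the differential equation for that candidate. We do not recover the finer description of singular points in \cite{CDMR}, which is not part of the criterion.

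The ingredients are not new. The primitive of the diffusivity is the classical Kirchhoff transform, and the almost critical points come from the most elementary case of Ekeland's principle \cite{Ekeland}, which we prove on the spot. From \cite{CDMR} we take the notation, the observation that the fluxes at the crossroad are monotone in time, and the idea of differentiating the formula for the outgoing profiles. What we contribute is the shorter route.

The paper is organized as follows. Section \ref{s:model} describes the model. Section \ref{s:single} contains the lemma on a single equation, and in Section \ref{s:network} we state and prove the criterion. Section \ref{s:one} applies it to the case of one incoming road. For completeness, Appendix \ref{s:A} recalls the construction of profiles by quadrature.

\section{The model}\label{s:model}

The incoming roads are $\Omega_i\doteq(-\infty,0]$, $i\in\mathsf I\doteq\{1,\ldots,m\}$, and the outgoing roads are $\Omega_j\doteq[0,\infty)$, $j\in\mathsf J\doteq\{m+1,\ldots,m+n\}$. For $h\in\mathsf H\doteq\mathsf I\cup\mathsf J$, the density $\rho_h\colon\R\times\Omega_h\to[0,1]$ is a weak solution of \eqref{e:model}, where
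\begin{itemize}
\item[(f)] $f_h$ is continuous and strictly concave in $[0,1]$;
\item[(D)] $D_h$ is continuous in $[0,1]$ and positive in $(0,1)$.
\end{itemize}
Thus $D_h$ may vanish at $0$, at $1$, or at both. These assumptions are weaker than those of \cite{CDMR}, where also $f_h,D_h\in C^1([0,1])$ and $f_h(0)=f_h(1)=0$.

The function
\[
P_h(r)\doteq\int_0^r D_h(s)\,{\rm d}s,\qquad r\in[0,1],
\]
is strictly increasing and of class $C^1$. As usual for weak solutions, $D_h(\rho_h)\rho_{h,x}$ stands for the distributional derivative $P_h(\rho_h)_x$; this is the ordinary product whenever $\rho_h$ is absolutely continuous in $x$. The \emph{parabolic flux} is $F_h\doteq f_h(\rho_h)-P_h(\rho_h)_x$, and the roads are coupled by
\begin{equation}\label{e:node}
F_j(t,0^+)=\sum_{i\in\mathsf I}\alpha_{i,j}F_i(t,0^-)\qquad\text{for a.e. }t\in\R,\ j\in\mathsf J.
\end{equation}
The constants $\alpha_{i,j}\in(0,1]$ satisfy $\sum_{j\in\mathsf J}\alpha_{i,j}=1$. Nothing else is imposed at the crossroad.

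\section{Traveling waves for a single equation}\label{s:single}

In this section we fix a road and omit the index $h$. Given $c\in\R$, we write $g(r)\doteq f(r)-cr$ for the reduced flux.

\begin{definition}\label{d:profile}
A \emph{profile} with speed $c$ is a non-constant continuous function $\phi\colon\R\to[0,1]$ such that
\begin{equation}\label{e:weak}
\bigl[P(\phi)'-g(\phi)\bigr]'=0\qquad\text{in the sense of distributions in }\R.
\end{equation}
The corresponding \emph{traveling wave} is $\rho(t,x)=\phi(x-ct)$.
\end{definition}

As in \cite{CDMR}, equation \eqref{e:weak} is imposed on the whole line even when $c=0$. There, it is also required that $D(\phi)\phi'$ is locally integrable and that $\phi$ has limits at $\pm\infty$. Both properties follow from the lemma below.

With two distinct numbers $\ell^\pm\in[0,1]$, in either order, we associate
\begin{equation}\label{e:c}
c=\frac{f(\ell^+)-f(\ell^-)}{\ell^+-\ell^-},\qquad b\doteq g(\ell^-)=g(\ell^+),
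\end{equation}
and, following the convention of \cite{CDMR},
\begin{equation}\label{e:gamma}
\gamma(r)\doteq
\begin{cases}
\dfrac{g(r)-g(\ell^-)}{D(r)}&\text{if }D(r)\ne0,\\[2mm]
0&\text{if }D(r)=0.
\end{cases}
\end{equation}
Notice that $\gamma(\ell^\pm)=0$, whether or not $D$ vanishes at these points. Absolute continuity is always meant on bounded intervals.

\begin{lemma}\label{l:single}
A function $\phi\colon\R\to[0,1]$ is a profile with speed $c$ if and only if it is non-decreasing and absolutely continuous, its end states $\ell^\pm\doteq\phi(\pm\infty)$ satisfy $\ell^-<\ell^+$ and \eqref{e:c}, and
\begin{equation}\label{e:ode}
\phi'=\gamma(\phi)\qquad\text{a.e. in }\R.
\end{equation}
In this case $P(\phi)\in C^1(\R)$ and the parabolic flux is
\begin{equation}\label{e:flux}
f(\phi)-P(\phi)'=c\,\phi+b\qquad\text{everywhere in }\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be a profile and $u\doteq P(\phi)$. By \eqref{e:weak} there is a constant $\beta$ such that
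\begin{equation}\label{e:u}
u'=g(\phi)-\beta.
\end{equation}
Hence the bounded function $u$ is of class $C^1$. For $\epsilon>0$, let $\xi_\epsilon$ be a maximum point of $u(\xi)-\epsilon\sqrt{1+\xi^2}$. Then
\[
|u'(\xi_\epsilon)|\le\epsilon\qquad\text{and}\qquad u(\xi_\epsilon)\ge u(\xi)-\epsilon\sqrt{1+\xi^2}\quad\text{for every }\xi\in\R.
\]
As $\epsilon\to0$ we get $u(\xi_\epsilon)\to\sup u$, that is, $\phi(\xi_\epsilon)\to\sup\phi$. So \eqref{e:u} gives $g(\sup\phi)=\beta$, and the same argument for $-u$ gives $g(\inf\phi)=\beta$. Since $g$ is concave, it follows that $u'=g(\phi)-\beta\ge0$. Therefore $\phi$ is non-decreasing and $\ell^-=\inf\phi<\sup\phi=\ell^+$. This proves \eqref{e:c} and \eqref{e:flux}, with $b=\beta$.

In the open interval $\{\ell^-<\phi<\ell^+\}$ we have $D(\phi)>0$, so there $\phi=P^{-1}(u)$ is of class $C^1$ and $\phi'=\gamma(\phi)$. Outside the closure of this interval, $\phi$ is locally constant and $\gamma(\phi)=0$. Thus \eqref{e:ode} holds except at two points at most. Being continuous, monotone and of class $C^1$ off a finite set, $\phi$ is absolutely continuous.

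Conversely, assume the listed properties. The identity $D\gamma=g-b$ holds in $[\ell^-,\ell^+]$, because $D>0$ in the interior and both sides vanish at the endpoints. So the absolutely continuous function $P(\phi)$ has derivative $D(\phi)\gamma(\phi)=g(\phi)-b$ a.e., which gives \eqref{e:weak}.
\end{proof}

In particular, the profiles with end states $\ell^-<\ell^+$ are exactly the solutions of
\[
D(\phi)\phi'=g(\phi)-g(\ell^\pm),\qquad\phi(\pm\infty)=\ell^\pm,
\]
which is how they appear in \cite[Theorem 4.12]{CDMR}. The following classical fact is proved in Appendix \ref{s:A}. Its only role is to show that the incoming profiles mentioned in $(\mathcal T)$ are always available.

\begin{proposition}\label{p:exist}
If $0\le\ell^-<\ell^+\le1$, there is a profile with end states $\ell^\pm$, and it is unique up to shifts.
\end{proposition}

\section{Traveling waves in a network}\label{s:network}

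We now restore the index $h$ on all the objects of the previous section.

\begin{definition}
A \emph{traveling wave} of problem \eqref{e:model}, \eqref{e:node} is a family $\rho_h(t,x)=\phi_h(x-c_ht)$, $h\in\mathsf H$, of traveling waves in the sense of Definition \ref{d:profile} that satisfies \eqref{e:node}. It is \emph{non-stationary} if $c_h\ne0$ for some $h\in\mathsf H$.
\end{definition}

Given end states $\ell_h^\pm$, with speeds $c_h$ as in \eqref{e:c}, we put $\ins\doteq\{i\in\mathsf I:c_i\ne0\}$ and, when $c_j\ne0$,
\[
c_{i,j}\doteq\frac{c_i}{c_j},\qquad A_{i,j}\doteq\alpha_{i,j}c_{i,j},\qquad
L_{i,j}^\pm\doteq\begin{cases}\ell_i^\pm&\text{if }c_ic_j\ge0,\\ \ell_i^\mp&\text{if }c_ic_j<0.\end{cases}
\]

\begin{theorem}[{cf.\ \cite[Theorem 4.12]{CDMR}}]\label{t:main}
Under {\rm (f)} and {\rm (D)}, the existence of a non-stationary traveling wave of problem \eqref{e:model}, \eqref{e:node} is equivalent to the following condition.
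\begin{itemize}
\item[$(\mathcal T)$] There are end states $0\le\ell_i^-<\ell_i^+\le1$ and corresponding profiles $\phi_i$, $i\in\mathsf I$, such that:
\begin{itemize}
\item[(i)] $\ins\ne\emptyset$;
\item[(ii)] for every $j\in\mathsf J$ there are $\ell_j^\pm\in[0,1]$ with $f_j(\ell_j^-)\ne f_j(\ell_j^+)$ and
\begin{equation}\label{e:ends}
f_j(\ell_j^\pm)=\sum_{i\in\mathsf I}\alpha_{i,j}f_i(L_{i,j}^\pm);
\end{equation}
\item[(iii)] for every $j\in\mathsf J$,
\begin{equation}\label{e:T}
\gamma_j\bigl(\ell_j(c_j\xi)\bigr)=\sum_{i\in\ins}A_{i,j}\,c_{i,j}\,\gamma_i\bigl(\phi_i(c_i\xi)\bigr)\qquad\text{for a.e. }\xi\in\R,
\end{equation}
where $\gamma_h$ is the quotient \eqref{e:gamma} and
\begin{equation}\label{e:ell}
\ell_j(\xi)\doteq\sum_{i\in\ins}A_{i,j}\,\phi_i(c_{i,j}\xi)-k_j,\qquad
k_j\doteq\sum_{i\in\ins}A_{i,j}L_{i,j}^\pm-\ell_j^\pm.
\end{equation}
\end{itemize}
\end{itemize}
More precisely, the non-stationary traveling waves are exactly those with incoming profiles $\phi_i$ and outgoing profiles $\phi_j=\ell_j$, for data as in $(\mathcal T)$.
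\end{theorem}

The shifts of the $\phi_i$ are part of the data. The proof also shows that (ii) makes (iii) meaningful: $k_j$ does not depend on the choice of sign, and $\ell_j$ takes values in $[0,1]$.

\begin{proof}
By \eqref{e:flux}, a profile $\phi_h$ carries through the crossroad, at time $-t$, the flux
\[
\Upsilon_h(t)\doteq c_h\phi_h(c_ht)+b_h.
\]
This function is continuous and non-decreasing, and it is constant exactly when $c_h=0$. Condition \eqref{e:node} reads
\begin{equation}\label{e:balance}
c_j\phi_j(c_jt)+b_j=\sum_{i\in\mathsf I}\alpha_{i,j}\Upsilon_i(t),\qquad t\in\R,\ j\in\mathsf J.
\end{equation}
Moreover, if $c_j\ne0$, then for every $i\in\mathsf I$, including those with $c_i=0$,
\begin{equation}\label{e:limits}
\Upsilon_i(t)\longrightarrow c_iL_{i,j}^\pm+b_i=f_i(L_{i,j}^\pm)\qquad\text{as }c_jt\to\pm\infty.
\end{equation}

\smallskip
\noindent\emph{Step 1: every non-stationary traveling wave satisfies (i) and (ii).}
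A combination of non-decreasing functions with positive weights is constant exactly when each of them is. By \eqref{e:balance}, for each $j$ we thus have $c_j=0$ if and only if $\ins=\emptyset$. Since some speed is non-zero, (i) holds and $c_j\ne0$ for every $j$, that is, $f_j(\ell_j^-)\ne f_j(\ell_j^+)$. Letting $c_jt\to\pm\infty$ in \eqref{e:balance} gives \eqref{e:ends}.

\smallskip
In the next two steps we fix any profiles $\phi_i$ and numbers $\ell_j^\pm$ satisfying (i) and (ii); they determine $c_j\ne0$ and $b_j$ through \eqref{e:c}.

\smallskip
\noindent\emph{Step 2: equation \eqref{e:balance} holds if and only if $\phi_j=\ell_j$.}
Since $c_j\ne0$, exactly one function $\phi_j\colon\R\to\R$ solves \eqref{e:balance}, and it differs from $\sum_{i\in\ins}A_{i,j}\phi_i(c_{i,j}\xi)$ by a constant. By \eqref{e:limits} and \eqref{e:ends}, the right-hand side of \eqref{e:balance} tends to $f_j(\ell_j^\pm)=c_j\ell_j^\pm+b_j$ as $c_jt\to\pm\infty$. Hence $\phi_j(\pm\infty)=\ell_j^\pm$, and either limit shows that the constant is $-k_j$.

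\smallskip
\noindent\emph{Step 3: $\ell_j$ is a profile with speed $c_j$ if and only if \eqref{e:T} holds.}
Each term $\alpha_{i,j}c_{i,j}\phi_i(c_{i,j}\xi)$ in \eqref{e:ell} is non-decreasing and absolutely continuous, and then so is $\ell_j$. By Step 2 its limits are the distinct numbers $\ell_j^\pm\in[0,1]$; therefore $\ell_j^-<\ell_j^+$ and $0\le\ell_j\le1$. By Lemma \ref{l:single}, $\ell_j$ is a profile with speed $c_j$ if and only if $\ell_j'=\gamma_j(\ell_j)$ a.e. This is \eqref{e:T}, because \eqref{e:ode} in the incoming roads gives
\[
\ell_j'(c_j\xi)=\sum_{i\in\ins}A_{i,j}\,c_{i,j}\,\gamma_i\bigl(\phi_i(c_i\xi)\bigr)\qquad\text{for a.e. }\xi\in\R.
\]

To conclude, a non-stationary traveling wave satisfies (i) and (ii) by Step 1, has $\phi_j=\ell_j$ by Step 2, and so satisfies (iii) by Step 3. Conversely, under $(\mathcal T)$ the functions $\phi_j\doteq\ell_j$ are profiles with non-zero speeds by Step 3, and \eqref{e:node} holds by Step 2.
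\end{proof}

\section{Application to the case \texorpdfstring{$m=1$}{m=1}}\label{s:one}

With one incoming road, the profiles can be eliminated from the criterion. This was done in \cite[Propositions 6.2 and 7.2]{CDMR} for multiples of $\rho(1-\rho)$ and of $-\rho\ln\rho$, and the same substitution works in general. Observe that $-\rho\ln\rho$ satisfies our assumption (f), although it is not differentiable at $0$.

\begin{corollary}
Let $m=1$ and assume (i) and (ii) of $(\mathcal T)$. Then (iii) is equivalent to
\begin{equation}\label{e:one}
\gamma_j(A_{1,j}r-k_j)=A_{1,j}\,c_{1,j}\,\gamma_1(r),\qquad r\in(\ell_1^-,\ell_1^+),\ j\in\mathsf J.
\end{equation}
\end{corollary}

\begin{proof}
Condition \eqref{e:T} is the identity in \eqref{e:one} evaluated at $r=\phi_1(c_1\xi)$. The affine map $r\mapsto A_{1,j}r-k_j$ sends $L_{1,j}^\pm$ to $\ell_j^\pm$, so both sides vanish when $r=\ell_1^\pm$. The remaining values of $\xi$ form an open interval, on which both sides are continuous and $r$ takes every value in $(\ell_1^-,\ell_1^+)$.
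\end{proof}

\appendix
\section{Proof of Proposition \ref{p:exist}}\label{s:A}

By (f) and (D), $\gamma$ is continuous and positive in $(\ell^-,\ell^+)$. Fix $r_0$ in this interval. Then $X(r)\doteq\int_{r_0}^r{\rm d}s/\gamma(s)$ is an increasing $C^1$ diffeomorphism of $(\ell^-,\ell^+)$ onto an open interval. Extend $X^{-1}$ by $\ell^-$ to the left and by $\ell^+$ to the right of that interval, where needed. The resulting function is continuous and non-decreasing; off at most two points, it is of class $C^1$ and solves \eqref{e:ode}. By Lemma \ref{l:single} it is a profile.

If $\phi$ is any profile with the same end states, then $X(\phi)'=1$ in the interval $\{\ell^-<\phi<\ell^+\}$, which $\phi$ maps onto $(\ell^-,\ell^+)$. Hence $\phi$ is a shift of the profile just constructed.\qed

\end{document}
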